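\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ww}{\omega}
\newcommand{\BG}{\beta G}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[Minimal Idempotents]{Minimal Idempotents and State Extensions without Paving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Paulsen showed that, for a countable abelian group, an element of the group
von Neumann algebra on which the state extensions at one minimal idempotent
agree has the same property at every point of the Stone-\v{C}ech
compactification. We give a short, self-contained proof that uses no paving.
We prove that two limits of translations carry any state extension, at any
point, to a state extension at the minimal idempotent, and that they leave
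its values on the von Neumann algebra unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group with identity $1$, and let $\{e_g\}_{g \in G}$ be
the usual basis of $\ell^2(G)$. The unitaries given by $U_g e_h = e_{gh}$
generate the von Neumann algebra $VN(G)$. We write $M_f$ for multiplication by
$f \in \ell^{\infty}(G)$, $\cl D$ for the algebra of all the $M_f$, and
$E_0: B(\ell^2(G)) \to \cl D$ for the map that takes an operator to its
diagonal.

Each $f \in \ell^{\infty}(G)$ extends continuously to the Stone-\v{C}ech
compactification $\BG$, and we denote its value at $\alpha \in \BG$ by either
$f(\alpha)$ or $\lim_{g \to \alpha} f(g)$. The pure states of $\cl D$ are the
maps $s_{\alpha}(M_f) = f(\alpha)$. By an {\bf extension} of $s_{\alpha}$ we
mean a state on $B(\ell^2(G))$ that restricts to $s_{\alpha}$. One extension
is $s_{\alpha} \circ E_0$, and Kadison and Singer \cite{KS} asked if there can
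be any other. Following Paulsen \cite{Pa1}, set
$$\cl U(\alpha) = \{ X \in B(\ell^2(G)) : s(X) = s_{\alpha}(E_0(X))
\text{ for every extension } s \text{ of } s_{\alpha} \}.$$

The product of $G$ extends to $\BG$, and the principal result of \cite{Pa1}
concerns the minimal idempotents of this semigroup, whose definition is
recalled in the next section.

\begin{thm}[{\cite[Theorem~16]{Pa1}}] \label{main}
Suppose that $G$ is countable and abelian, that $\ww \in \BG$ is a minimal
idempotent and that $X \in VN(G) \cap \cl U(\ww)$. Then
$X \in \cl U(\alpha)$ for all $\alpha \in \BG$.
\end{thm}

Paulsen's proof reduces to a self-adjoint $X$ with zero diagonal, and uses
Anderson's paving criterion \cite{An} (see also \cite{PR}) to find a set in the
ultrafilter $\ww$ on which $X$ has a small compression. A completely positive
map $\psi_{\ww}$, obtained from a GNS representation, and Choi's theory of
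multiplicative domains transfer this estimate to a set of return times of
$\ww$. Uniform recurrence makes that set syndetic, so finitely many of its
translates pave $X$, and a second appeal to Anderson's results leads back to
states. Paulsen later gave a direct treatment of syndetic paving \cite{Pa2},
and Lawton \cite{La} independently obtained an analogue for Riesz sequences of
exponentials. To deduce Theorem~\ref{main} along these lines one must still
pass from states to pavings and back.

Marcus, Spielman and Srivastava \cite{MSS} have since proved that every
$s_{\alpha}$ has only one extension, and there are now algorithmic proofs as
well \cite{EJ, Ka}. Theorem~\ref{main} is of course a consequence, but each of
these proofs solves the whole Kadison-Singer problem.

In this note we move the states themselves. There are then no estimates to
make, and none of the results above is needed. The argument uses the formula
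for the product in $\BG$ and the definition of a minimal left ideal.

Its ingredients are not new. The map $\psi$ below is Paulsen's $\psi_{\ww}$.
That it fixes $VN(G)$, and that it acts on $\cl D$ through right
multiplication by $\ww$, are observations from \cite{Pa1}. Writing it as a
limit of translates is the standard device of the theory of limit operators
(see \cite{SW}), and the facts about $\BG$ can be found in \cite{HS}. What we
add is the combination of $\psi$ with a second limit, taken on the state space,
which replaces the whole paving argument.

\section{Translating States}

The product of $\alpha, \ww \in \BG$ is the point $\alpha \cdot \ww$
determined by
\begin{equation} \label{product}
f(\alpha \cdot \ww) = \lim_{g \to \alpha} \, \lim_{h \to \ww} f(gh),
\qquad f \in \ell^{\infty}(G).
\end{equation}
This is the product used in \cite{HS, Pa1}. It has identity $1$, and it is
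associative because both bracketings of a triple product give the same triple
limit.

A non-empty set $L \subseteq \BG$ is a {\bf left ideal} if
$\BG \cdot L \subseteq L$. We call $\ww$ {\bf minimal} if the left ideal
$\BG \cdot \ww$ contains no smaller left ideal. A {\bf minimal idempotent} is
a minimal point with $\ww \cdot \ww = \ww$. As noted in \cite{Pa1}, this agrees
with the definition by an ordering of the idempotents
\cite[Theorem~2.9]{HS}; see also Remark~\ref{order}.

\begin{thm} \label{transfer}
Let $G$ be abelian, let $\ww \in \BG$ be minimal and let $\alpha \in \BG$. For
every extension $s$ of $s_{\alpha}$ there is an extension $t$ of $s_{\ww}$
that agrees with $s$ on $VN(G)$.
\end{thm}

\begin{proof}
The left ideal $\BG \cdot (\alpha \cdot \ww)$ lies in $\BG \cdot \ww$, so the
two are equal. Hence $\gamma \cdot (\alpha \cdot \ww) = \ww$ for some
$\gamma \in \BG$. For $Y \in B(\ell^2(G))$ put
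$$\psi(Y) = \lim_{h \to \ww} U_h^* Y U_h, \qquad
t(Y) = \lim_{g \to \gamma} s\big(\psi(U_g^* Y U_g)\big).$$
The first limit is a weak one, that is, $\psi(Y)$ is the operator of the
bounded sesquilinear form
$(\xi, \eta) \mapsto \lim_{h \to \ww} \langle Y U_h \xi, U_h \eta \rangle$.
Both maps are linear, positive and unital, so $t$ is a state.

Since $G$ is abelian, each $X \in VN(G)$ commutes with every $U_g$. Thus
$\psi(X) = X$ and $t(X) = s(X)$.

Now let $f \in \ell^{\infty}(G)$. The operator $U_h^* M_f U_h$ is diagonal,
with $k$-th entry $f(hk) = f(kh)$. So $\psi(M_f)$ is diagonal, with $k$-th
entry $\lim_{h \to \ww} f(kh)$. As $s$ extends $s_{\alpha}$, formula
\eqref{product} gives
$$s(\psi(M_f)) = \lim_{k \to \alpha} \, \lim_{h \to \ww} f(kh)
= f(\alpha \cdot \ww).$$
Applying this to the functions $k \mapsto f(gk)$ and using \eqref{product}
again, we get
$$t(M_f) = \lim_{g \to \gamma} \, \lim_{k \to \alpha \cdot \ww} f(gk)
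= f(\gamma \cdot (\alpha \cdot \ww)) = f(\ww).$$
Hence $t$ extends $s_{\ww}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Because $X$ commutes with every $U_g$, its diagonal $E_0(X)$ is a scalar
multiple of the identity. Given an extension $s$ of $s_{\alpha}$, take $t$ as
in Theorem~\ref{transfer}. Since $X \in \cl U(\ww)$,
$$s(X) = t(X) = s_{\ww}(E_0(X)) = s_{\alpha}(E_0(X)),$$
and so $X \in \cl U(\alpha)$.
\end{proof}

\section{Other Points and Other Settings}

Nothing in this section is needed for Theorem~\ref{main}. The proof above did
not use that $G$ is countable or that $\ww$ is idempotent, and minimality can
also be weakened.

\begin{cor}
Theorems~\ref{main} and~\ref{transfer} hold for every discrete abelian group
$G$ and every $\ww$ in the closure of the set of minimal points of $\BG$.
\end{cor}

\begin{proof}
Let $s$ extend $s_{\alpha}$, and let $(\ww_i)$ be a net of minimal points
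converging to $\ww$. Choose extensions $t_i$ of $s_{\ww_i}$ that agree with $s$
on $VN(G)$. Any weak* cluster point $t$ of $(t_i)$ is a state that agrees with
$s$ on $VN(G)$, and $t(M_f) = \lim_i f(\ww_i) = f(\ww)$. Theorem~\ref{main}
follows as before.
\end{proof}

\begin{rem} \label{order} \rm
Order the idempotents by setting $p \le q$ when $p = p \cdot q = q \cdot p$. If
one prefers to assume that $\ww$ is minimal in this order, then $\gamma$ is
found by the following standard argument. The left ideal
$L = \BG \cdot \alpha \cdot \ww$ is a compact right topological semigroup, so it
contains an idempotent $p$ by the Ellis-Numakura lemma \cite[Theorem~2.5]{HS}.
Since $p \cdot \ww = p$, the point $\ww \cdot p$ is an idempotent and
$\ww \cdot p \le \ww$. Hence $\ww = \ww \cdot p \in L$.
\end{rem}

\begin{rem} \rm
For an arbitrary discrete group, define $\psi$ with the right translations
$V_h e_k = e_{kh}$ in place of the $U_h$, and keep the formula for $t$. Then
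$V_h^* M_f V_h$ has $k$-th entry $f(kh)$, so the computation of $t(M_f)$ is
unchanged. Every element of the center of $VN(G)$ commutes with all $U_g$ and
$V_h$, so both theorems hold with $VN(G)$ replaced by its center. The
non-abelian statement for all of $VN(G)$ was conjectured in \cite{Pa1} and is
true by \cite{MSS}, but our method does not give it.
\end{rem}

Finally, Theorem~\ref{transfer} persists in a setting where uniqueness of
extensions fails. Let $G$ be abelian and let $\cl K$ be a Hilbert space. Say
that a state $s$ on $B(\ell^2(G) \otimes \cl K)$ {\bf lies over} $\alpha$ if
$s(M_f \otimes I) = f(\alpha)$ for all $f \in \ell^{\infty}(G)$. Replace $U_g$
and $M_f$ by $U_g \otimes I$ and $M_f \otimes I$ in the proof of
Theorem~\ref{transfer}. It then shows that, for minimal $\ww$, every state over
$\alpha$ agrees with some state over $\ww$ on the commutant of
$\{U_g \otimes I : g \in G\}$.

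\begin{rem} \rm
To see the failure of uniqueness, take $G = \bb Z$, $\cl K = \ell^2(\bb N)$ and
$X = \bigoplus_{n \ge 1} (U_n + U_{-n})$. This operator commutes with every
$U_g \otimes I$, and its compression to each $e_g \otimes \cl K$ is zero. Let
$\alpha$ be a non-principal ultrafilter. In each set $A \in \alpha$ pick
$a < b$, and put $\xi_A^{\pm} = 2^{-1/2}(e_a \pm e_b) \otimes e_{b-a}$. Then
$$\langle X \xi_A^{\pm}, \xi_A^{\pm} \rangle = \pm 1, \qquad
\langle (M_f \otimes I) \xi_A^{\pm}, \xi_A^{\pm} \rangle
= \tfrac{1}{2}\big(f(a) + f(b)\big).$$
Taking weak* cluster points of these vector states as $A$ decreases through
$\alpha$, we obtain two states over $\alpha$ whose values at $X$ are $1$ and
$-1$.
\end{rem}

\end{document}
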